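\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bs}{\backslash}
\newcommand{\ds}{\displaystyle}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\gh}{\widehat{g}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbf{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\w}{\omega}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\begin{document}
\title{Kuznetsov's trace formula as a limit at the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
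We give a short proof of the Kuznetsov trace formula in the form due to Knightly
and Li, with arbitrary level and nebentypus, a Hecke eigenvalue on the spectral
side, and an explicit Eisenstein term. It follows from Parseval's identity for
two Poincar\'e series by Cauchy's integral formula and a passage to the limit at
the cusp. No Selberg or Bessel transform is inverted, and no bounds for Fourier
coefficients or $L$-functions are assumed. The even test function need only be
holomorphic and $O((1+|t|)^{-2-\e})$ in the strip $|\Im t|<\frac14+\e$.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Some history}

The {\em Kuznetsov trace formula} (KTF) converts a spectral average of Fourier
coefficients of Maass forms into a sum of Kloosterman sums. It was found by
Bruggeman \cite{Br} and Kuznetsov \cite{Ku}, and for $\SL_2(\Z)$ it reads
\begin{multline*}
\sum_j\frac{a_{m_1}(u_j)\ol{a_{m_2}(u_j)}}{\|u_j\|^2}\frac{h(t_j)}{\cosh(\pi t_j)}
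+\frac1\pi\int_\R\frac{\lambda_{m_1}(it)\lambda_{m_2}(it)}{|\zeta(1+2it)|^2}h(t)\,dt\\
=\frac{\delta_{m_1,m_2}}{\pi^2}\int_\R h(t)\tanh(\pi t)\,t\,dt\\
+\frac{2i}\pi\sum_{c\ge1}\frac{S(m_1,m_2;c)}c
\int_\R J_{2it}\Bigl(\frac{4\pi\sqrt{m_1m_2}}c\Bigr)\frac{h(t)\,t\,dt}{\cosh(\pi t)}.
\end{multline*}
Here $\{u_j\}$ is an orthogonal basis of Maass cusp forms,
$\lambda_m(it)=\sum_{ad=m}(a/d)^{it}$, and for suitable constants $A,B$,
\begin{equation}\label{ht}
h\text{ is even, holomorphic, and }O((1+|t|)^{-B})\text{ in the strip }|\Im t|<A.
\end{equation}
The difficulty in any proof is to make an arbitrary $h$ appear on the left while
keeping the right-hand side computable. There are three main ways of doing so;
the first two are surveyed in \cite{Bl}.

The original method computes the inner product of two Poincar\'e series. This
gives the formula for special weights, and the general one is reached by inverting
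an integral transform (\cite{Br}, \cite{Ku}, Chapter 16 of \cite{IK}). Motohashi
\cite{Mo1}, \cite{Mo2} replaced the harder Bessel identities in this argument by
Mellin--Barnes integrals.

The second method, due to Zagier (see \cite{Joy}), integrates an automorphic
kernel over two horocycles and then over their height. It rests on the pointwise
spectral expansion of the kernel, on the Selberg transform and its inverse, and on
an identity relating the resulting orbital integral to $J_{2it}$. Chamizo and
Raboso \cite{CR} gave a particularly short version by stating the formula with a
different transform, so that the last identity is needed only to recover the
classical shape. Knightly and Li \cite{KL} carried out Zagier's method adelically.
Their main result, Theorem 7.14, allows any level and nebentypus, includes the
eigenvalues of a Hecke operator $T_n$, and has a fully explicit Eisenstein term.
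It is proved for Paley--Wiener $h$. A truncation argument extends it to $A>13$,
$B>14$ (Theorem 8.1), and a further reduction to $B>2$ is sketched. For a recent
continuation of their work, see \cite{DS}.

The third method is that of Iwaniec (\cite{Iw}, Chapters 5 and 9), building on
work of Niebur \cite{Ni} and Fay \cite{Fa}. Comparing the Fourier and spectral
expansions of the automorphic Green function, he continues the series
$\sum_c c^{-1}S(m_1,m_2;c)J_{2s}(4\pi\sqrt{m_1m_2}/c)$ to the whole $s$-plane and
finds its poles and functional equation. The KTF then follows by contour
integration.

\subsection{Overview of the contents}

We prove the formula of Knightly and Li directly for all $h$ satisfying
\eqref{ht} with $A>\frac14$ and $B>2$. The statement is Theorem \ref{main}, and
it contains Theorems 7.14 and 8.1 of \cite{KL}. This range of $A$ is suggested
in \S8 of \cite{KL}, and at level one it is due to Yoshida \cite{Y}.

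The idea is that $K_s(y)$ forgets its order as $y\to\infty$. If $g\ge0$ is a bump
function on $[Y,Y+1]$, suitably normalized, then
$\gh(s)=\int g(y)K_s(y)\frac{dy}y$ satisfies
\begin{equation}\label{key}
|\gh(s)|\le1,\qquad \lim_{Y\to\infty}\gh(s)=1\qquad(|\Re s|\le\tfrac12).
\end{equation}
We form one Poincar\'e series from $g$, and another from the solution of Bessel's
equation with right-hand side $g$. Parseval's identity for this pair is
\begin{equation}\label{pre}
\int\frac{\gh(it_u)^2}{s^2+t_u^2}\,d\mu(u)=\delta\, D(s)+2\,\gh(s)^2Z(s),
\end{equation}
where $\mu$ carries the Hecke eigenvalue and the two Fourier coefficients,
$\delta D(s)$ is a diagonal term, and $Z(s)$ is a Kloosterman series like the one
above. Cauchy's formula, applied on a line to the right of the whole spectrum,
turns \eqref{pre} into the KTF for the test function $h(t)\gh(it)^2$. Letting
$Y\to\infty$ removes the extra factor. In the same limit, Fatou's lemma proves
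that the spectral side converges absolutely.

The closest earlier argument is Iwaniec's. For $n=1$, \eqref{pre} is a smoothed
form of the identity from which he starts, and the use of contour integration is
taken from him. What we add is the limit \eqref{key}, which we have not seen used
in this way. Because of it, $Z(s)$ is needed only where it converges absolutely,
and no contour is moved through its poles. We also have no use for the automorphic
Green function, for any pointwise spectral expansion, or for the inversion
formulas of the first two methods. In contrast to \cite{KL}, we need no bounds for
Fourier coefficients or for $1/L(1+it,\chi)$, no Weil bound for twisted
Kloosterman sums, and no second argument to enlarge the class of test functions.

The other ingredients have precedents as well. Proving a sum formula first with
an auxiliary factor in the weight is standard in the first method (see e.g.\
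\cite{Ma}). Lemma \ref{orb} is the integral behind Niebur's Fourier expansion
\cite{Ni}, generalized in \cite{MW}. We prove it by a differential equation, a
familiar way of identifying Bessel kernels (cf.\ \cite{Bu}). The bound for
exceptional eigenvalues in Theorem \ref{main1}, and the argument for it, are
Selberg's \cite{Se}. The Eisenstein series we use are those of \cite{KL}, \S5,
treated here as lattice sums (cf.\ \cite{Hu}, \cite{Yo}).

We assume the basic spectral theory of $\Gamma_0(N)$ (\S\ref{notation} and
Theorem \ref{spec}), the elementary properties of Bessel functions listed in
\S\ref{bessel}, and Weil's bound for classical Kloosterman sums of prime modulus.
No result of \cite{KL} is used. Section \ref{prelim} contains two preliminary
lemmas, Section \ref{eis} makes the continuous spectrum explicit, and Section
\ref{ftf} proves the trace formula.

\section{Preliminaries}\label{prelim}

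\subsection{Notation and Maass cusp forms}\label{notation}

We write $e(x)=e^{2\pi ix}$, $z=x+iy$ for a point of the upper half-plane $\HH$,
$s=\sigma+it$, and $\g=\smat abcd$. The divisor function is $\tau$, and Euler's
function is $\varphi$.

Fix positive integers $N,n,m_1,m_2$ with $(n,N)=1$, and a Dirichlet character
$\w$ modulo $N$ with $\w(-1)=1$. Put $\Gamma=\Gamma_0(N)$,
$\Gamma_\infty=\{\pm\smat1b01\,|\,b\in\Z\}$ and $\psi(N)=[\SL_2(\Z):\Gamma]$.
Call a measurable function $P$ on $\HH$ {\bf automorphic} if
$P(\g z)=\ol{\w(d)}P(z)$ for all $\g\in\Gamma$. For such functions we set
\[(P,Q)=\int_{\Gamma\bs\HH}P(z)\ol{Q(z)}\,\frac{dx\,dy}{y^2},\qquad
\|P\|^2=\frac{(P,P)}{\psi(N)},\]
the norm being normalized as in \cite{KL}. The Hecke operator
\[T_nP(z)=\frac1{\sqrt n}\sum_{\substack{ad=n\\ d>0}}\,\sum_{b\bmod d}
\ol{\w(a)}\,P\Bigl(\frac{az+b}d\Bigr)\]
is bounded on $L^2$, with adjoint $T_n^*=\w(n)T_n$. The relation
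$(T_nP,Q)=(P,T_n^*Q)$ is a change of variables, so it also holds when $P$ is
integrable and $Q$ is bounded.

Let $\mathcal F=\{u_j\}$ be an orthogonal basis of the cuspidal subspace with
\[-y^2(\partial_x^2+\partial_y^2)u_j=(\tfrac14+t_j^2)u_j,\qquad
T_nu_j=\lambda_n(u_j)u_j.\]
All but finitely many $t_j$ are real, and the others lie in
$i(-\frac12,\frac12)$. The Fourier coefficients are defined by
\[u_j(z)=\sum_{m\ne0}a_m(u_j)\sqrt y\,K_{it_j}(2\pi|m|y)\,e(mx).\]

\subsection{Bessel functions}\label{bessel}

The following facts, in which $y>0$, can be found in Chapters III, VI and VII of
\cite{Wa}. The functions $I_s(y)$, $J_s(y)$ and $K_s(y)$ are entire in $s$. Both
$I_s$ and $K_s$ are annihilated by $\mathcal L+s^2$, where
$\mathcal L=y^2-(y\frac d{dy})^2$, and
\begin{equation}\label{wr}
y(I_s'K_s-I_sK_s')=1,\qquad I_{-s}-I_s=\tfrac2\pi\sin(\pi s)K_s.
\end{equation}
The integral $K_s(y)=\int_0^\infty e^{-y\cosh v}\cosh(sv)\,dv$ shows that $K_s$
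is even in $s$, positive for real $s$, and real for imaginary $s$. Moreover,
\begin{equation}\label{Kb}
|K_s(y)|\le K_{1/2}(y)\quad(|\sigma|\le\tfrac12),\qquad
K_s(y)\sim K_{1/2}(y)=\sqrt{\tfrac\pi{2y}}\,e^{-y}\quad(y\to\infty),
\end{equation}
and likewise $|K_s'|\le|K_{1/2}'|$ for $|\sigma|\le\frac12$. For $\sigma\ge0$,
Poisson's integrals and Stirling's formula give
\begin{equation}\label{Jb}
\max\bigl(|J_s(y)|,\,e^{-y}|I_s(y)|\bigr)\le
\frac{\sqrt\pi\,(y/2)^\sigma}{|\Gamma(\frac12+s)|}\ll y^\sigma e^{\pi|t|/2},
\end{equation}
uniformly for bounded $\sigma$. Lastly, for $\sigma,\alpha>0$ we have Basset's
integral
\begin{equation}\label{basset}
\int_\R\Bigl(\frac y{x^2+y^2}\Bigr)^{\frac12+s}e^{-i\alpha x}dx
=\frac{2\sqrt\pi\,(\alpha/2)^s}{\Gamma(\frac12+s)}\sqrt y\,K_s(\alpha y).
\end{equation}
Only one further integral will be required.

\begin{lemma}\label{orb}
Let $\sigma>0$ and $W(z)=\sqrt y\,I_s(y)e^{ix}$. Then for $r,y>0$,
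\[\int_\R W(-r/z)\,e^{-ix}dx=2\sqrt r\,J_{2s}(2\sqrt r)\,\sqrt y\,K_s(y).\]
\end{lemma}

\begin{proof}
Fix $y$ and call the integral $\Phi(r)$. Put $w=\xi+i\eta=-r/z$ and
$F(r,x)=W(w)$. The power series of $I_s$ shows that
\begin{equation}\label{U}
F=(ry/|z|^2)^{\frac12+s}\,U(\xi,\eta),\qquad U\text{ entire},\quad
U(0,0)=\frac{2^{-s}}{\Gamma(1+s)}.
\end{equation}
Since $|w|\le r/y$, we may differentiate in $r$ under the integral sign and
integrate by parts in $x$.

We have $W_\xi=iW$ and $\eta^2W_{\eta\eta}=(\eta^2+s^2-\frac14)W$. Because $w$ is
linear in $r$ and $r\,\partial w/\partial x=w^2$,
\begin{align*}
r^2F_{rr}&=\xi^2W_{\xi\xi}+2\xi\eta W_{\xi\eta}+\eta^2W_{\eta\eta}
 =(\eta^2-\xi^2+s^2-\tfrac14)W+2i\xi\eta W_\eta,\\
irF_x&=i(\xi^2-\eta^2)W_\xi+2i\xi\eta W_\eta=(\eta^2-\xi^2)W+2i\xi\eta W_\eta.
\end{align*}
Thus $r^2F_{rr}=irF_x+(s^2-\frac14)F$, and integration against $e^{-ix}$ gives
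\[r^2\Phi''=(s^2-\tfrac14-r)\Phi.\]
This equation has exponents $\frac12\pm s$ at $r=0$. Hence its solutions of size
$O(r^{\frac12+\sigma})$ are the multiples of
\[\sum_{k\ge0}\frac{(-1)^kr^{\frac12+s+k}}{k!\,\Gamma(1+2s+k)}
=\sqrt r\,J_{2s}(2\sqrt r).\]
By \eqref{U}, dominated convergence, \eqref{basset} and the duplication formula,
\[\lim_{r\to0}\frac{\Phi(r)}{r^{\frac12+s}}
=\frac{2^{1-2s}\sqrt\pi}{\Gamma(1+s)\Gamma(\frac12+s)}\sqrt y\,K_s(y)
=\frac{2\sqrt y\,K_s(y)}{\Gamma(1+2s)}.\]
So $\Phi$ is such a multiple, with the asserted factor.
\end{proof}

\subsection{Kloosterman sums}

For $c\in N\Z^+$ define
\begin{equation}\label{kl}
S_\w(m_2,m_1;n;c)=\sum_{\substack{a,d\bmod c\\ ad\equiv n}}
\ol{\w(a)}\,e\Bigl(\frac{m_2a+m_1d}c\Bigr),
\end{equation}
and abbreviate this to $S(c)$. We use Weil's theorem \cite{We} that
$\bigl|\sum_{ad\equiv1\bmod p}e(\frac{\alpha a+\beta d}p)\bigr|\le2\sqrt p$ for a
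prime $p\nmid\alpha\beta$.

\begin{lemma}\label{klsum}
For $\sigma>\frac14$,
$\ds\sum_{c\in N\Z^+}\frac{|S(c)|}{c^{1+2\sigma}}\ll_\sigma
n\,\tau(Nnm_1m_2)N^{-2\sigma}$.
\end{lemma}

\begin{proof}
Write $c=Nqr$, where $q$ is the product of the primes which divide $c/N$ exactly
once and do not divide $Nnm_1m_2$. By the Chinese remainder theorem, $S(c)$ is the
product of one sum of Weil's type for each $p|q$ and a sum over the solutions of
$ad\equiv n\bmod Nr$. For each $a$ this congruence has at most $n$ solutions $d$.
Therefore $|S(c)|\le nNr\,\tau(q)\sqrt q$. Each $r$ has the form $r_0k^2l^3$ with
$r_0|Nnm_1m_2$, so the series is at most
\[nN^{-2\sigma}\tau(Nnm_1m_2)\,\zeta(4\sigma)\zeta(6\sigma)\,
\zeta(\tfrac12+2\sigma)^2.\qedhere\]
\end{proof}

By the lemma and \eqref{Jb}, the series
\[Z(s)=\sum_{c\in N\Z^+}\frac{S(c)}c\,
J_{2s}\Bigl(\frac{4\pi\sqrt{nm_1m_2}}c\Bigr)\]
is holomorphic for $\sigma>\frac14$. On each vertical line there, the absolute
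values of its terms have sum $O(e^{\pi|t|})$.

\section{Eisenstein series}\label{eis}

Let $V$ be the space of functions $\phi$ on $\Gamma_\infty\bs\SL_2(\Z)$ with
$\phi(\rho\g)=\w(d)\phi(\rho)$ for all $\g\in\Gamma$. Let $\|\phi\|^2$ be the mean
of $|\phi|^2$ over $\SL_2(\Z)/\Gamma$. Each $\phi\in V$ gives an automorphic
function
\[E_\phi(s,z)=\sum_{\rho\in\Gamma_\infty\bs\SL_2(\Z)}
\phi(\rho)\,(\Im\rho z)^{\frac12+s}\qquad(\sigma>\tfrac12).\]

\subsection{An orthogonal basis for $V$}

An element of $V$ depends only on the bottom row of $\rho$ modulo $N$. Thus $V$ is
the space of functions on $X=\{(c,d)\in(\Z/N\Z)^2\,|\,\gcd(c,d,N)=1\}$ satisfying
\begin{equation}\label{V}
\phi(c,d+c)=\phi(c,d),\qquad
\phi(ac,a^{-1}d)=\ol{\w(a)}\phi(c,d)\quad(a\in(\Z/N\Z)^*),
\end{equation}
and $\|\phi\|^2$ is the mean of $|\phi|^2$ over the $\varphi(N)\psi(N)$ points
of $X$.

\begin{proposition}\label{basis}
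Let $(M,\chi_1,\chi_2)$ run through the triples in which $M|N$, $\chi_1$ and
$\chi_2$ are Dirichlet characters modulo $N/M$ and $M$ respectively, and
$\chi_1\chi_2=\w$. Then the functions
\begin{equation}\label{phi}
\phi(c,d)=\ol{\chi_1(c/M)}\,\chi_2(d)\qquad(\text{zero if }M\nmid c)
\end{equation}
form an orthogonal basis $\mathcal B$ of $V$, and
\begin{equation}\label{norm}
\|\phi\|^2=\frac{N\varphi(M)\varphi(N/M)}{M\varphi(N)\psi(N)}.
\end{equation}
\end{proposition}

\begin{proof}
Partition $X$ according to $M=\gcd(c,N)$. On the part belonging to $M$, the first
condition in \eqref{V} says that $\phi$ is a function of
\[(c/M,d)\in(\Z/\tfrac NM\Z)^*\times(\Z/M\Z)^*.\]
The functions \eqref{phi}, with $\chi_1,\chi_2$ unrestricted, are the characters
of this group. The substitution in the second condition multiplies such a
character by $\ol{\chi_1\chi_2(a)}$. So $V$ is spanned by those with
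$\chi_1\chi_2=\w$. Each has absolute value $1$ at $\varphi(N/M)\varphi(M)N/M$
points and vanishes elsewhere.
\end{proof}

\subsection{Fourier coefficients and Hecke eigenvalues}

For a triple as above and $m>0$, put
\begin{align}
\label{sig}\sigma_s(\chi_1,\chi_2,m)&=\frac1{M^{1+2s}}\sum_{k|m}
\frac{\ol{\chi_1(k)}}{k^{2s}}\sum_{d\bmod M}\chi_2(d)\,e\Bigl(\frac{dm}{Mk}\Bigr),\\
\label{lam}\lambda_n(\chi_1,\chi_2,s)&=\sum_{d|n}\Bigl(\frac n{d^2}\Bigr)^{s}\,
\ol{\chi_1(d)\chi_2(n/d)}.
\end{align}
Note that the product $\ol{\chi_1}\chi_2$ is a Dirichlet character modulo $N$.

\begin{proposition}\label{coef}
Let $\phi\in\mathcal B$. Then $T_nE_\phi=\lambda_n(\chi_1,\chi_2,s)E_\phi$. For
$m>0$, the coefficient of $e(mx)$ in $E_\phi(s,z)$ is $a_m\sqrt y\,K_s(2\pi my)$,
where
\begin{equation}\label{am}
a_m=\frac{2\pi^{\frac12+s}m^s\,\sigma_s(\chi_1,\chi_2,m)}
{\Gamma(\frac12+s)\,L(1+2s,\ol{\chi_1}\chi_2)}.
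\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{phi} defines an even function of $v=(c,d)\in\Z^2$. It satisfies
$\phi(kv)=\ol{\chi_1}\chi_2(k)\phi(v)$, both sides being zero if $(k,N)>1$.
Writing $R(v,z)=(y/|cz+d|^2)^{\frac12+s}$, we therefore have
\[G(z):=\frac12\sum_{v\ne0}\phi(v)R(v,z)=L(1+2s,\ol{\chi_1}\chi_2)\,E_\phi(s,z).\]
Setting $c=Mk$ and splitting $d$ into classes modulo $Mk$, we find that the
coefficient of $e(mx)$ in $G$ is
\[\sum_{k\ge1}\frac{\ol{\chi_1(k)}}{(Mk)^{1+2s}}\sum_{d\bmod Mk}\chi_2(d)\,
e\Bigl(\frac{dm}{Mk}\Bigr)\int_\R\Bigl(\frac y{x^2+y^2}\Bigr)^{\frac12+s}e(-mx)\,dx.\]
The sum over $d$ vanishes unless $k|m$, in which case it is $k$ times the sum over
$d\bmod M$. Now \eqref{basset} gives \eqref{am}.

Let $\g=\smat ab0d$ be one of the matrices occurring in $T_n$. Then
$R(v,\g z)=n^{\frac12+s}R(v\g,z)$ and $\phi(v\g)=\ol{\chi_1(a)}\chi_2(d)\phi(v)$.
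Hence
\[T_nG(z)=\frac{n^s\,\ol{\chi_2(n)}}2\sum_\g\ \sum_{0\ne v\in\Z^2\g}\phi(v)R(v,z).\]
The lattices $\Z^2\g$ are the sublattices of index $n$ in $\Z^2$, each taken once.
The number which contain $v$ is the sum of those $d|n$ for which $v\in d\Z^2$.
Indeed, both quantities are $\SL_2(\Z)$-invariant, and they visibly agree for
$v=(0,k)$. It follows that
\[T_nG=n^s\,\ol{\chi_2(n)}\sum_{d|n}d\,\frac{\ol{\chi_1}\chi_2(d)}{d^{1+2s}}\,G
=\lambda_n(\chi_1,\chi_2,s)\,G.\qedhere\]
\end{proof}

\subsection{The spectral decomposition}

We need Selberg's spectral theorem only in its $L^2$ form. See Chapters 4, 6, 7
and 11 of \cite{Iw}, and \S4 of \cite{DFI} for the case of a nebentypus.

\begin{theorem}[Selberg]\label{spec}
Each $E_\phi(s,z)$ continues meromorphically in $s$. On the line $\sigma=0$ it is
holomorphic in $s$ and integrable over $\Gamma\bs\HH$. Let $P$ and $Q$ be bounded
automorphic functions, and if $\w$ is principal suppose that $(P,1)=0$. Then
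\[\psi(N)(P,Q)=\sum_{u_j\in\mathcal F}\frac{(P,u_j)(u_j,Q)}{\|u_j\|^2}
+\frac1{4\pi}\sum_{\phi\in\mathcal B}\int_\R
\frac{(P,E_\phi(it,\cdot))\,(E_\phi(it,\cdot),Q)}{\|\phi\|^2}\,dt.\]
\end{theorem}

\noindent{\em Remark:} The sum over $\phi$ is the same for every orthogonal basis
of $V$. The references use the basis indexed by the singular cusps. For a cusp of
width $w$, take $|\phi|$ to be the characteristic function of the corresponding
double coset. Then $\|\phi\|^2=w/\psi(N)$, and $E_\phi$ is $w^{\frac12+s}$ times
the usual Eisenstein series of the cusp. Since $E_\phi(it,\cdot)$ is integrable,
the identity passes from smooth compactly supported functions to bounded ones by
bounded approximation.
\vskip .2cm

It is convenient to treat both parts of the spectrum at once. Let $\X$ be the
family consisting of the $u_j$ and the $E_\phi(it,\cdot)$ for $\phi\in\mathcal B$,
$t\in\R$. Give it the measure $du$ with mass $1/(\psi(N)\|u_j\|^2)$ at $u_j$ and
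density $dt/(4\pi\psi(N)\|\phi\|^2)$ on the line belonging to $\phi$. Proposition
\ref{coef} persists on $\sigma=0$ by analytic continuation. So every $u\in\X$ has
a spectral parameter $t_u$, coefficients $a_m(u)$, and a Hecke eigenvalue
$\lambda_n(u)$, and the last is bounded on $\X$. Theorem \ref{spec}, applied to
$P$ and $T_n^*Q$, becomes
\begin{equation}\label{pars}
(T_nP,Q)=\int_\X\lambda_n(u)\,(P,u)(u,Q)\,du.
\end{equation}
We set
\[d\mu(u)=\lambda_n(u)\,a_{m_1}(u)\ol{a_{m_2}(u)}\,du.\]
This measure is nonnegative when $n=1$ and $m_1=m_2$.

\section{A Fourier trace formula}\label{ftf}

\subsection{Two Poincar\'e series}

Let $f$ be continuous on $(0,\infty)$, with $\sqrt y f(y)\ll\min(1,y^{1+\e})$ for
some $\e>0$. For an integer $m>0$ define
\[P_m[f](z)=\sum_{\g\in\Gamma_\infty\bs\Gamma}\ol{\w(a)}\,F(\g z),\qquad
F(z)=\sqrt y\,f(2\pi my)\,e(mx).\]
This automorphic function is majorized by a multiple of
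$\sum_{\rho}\min(1,(\Im\rho z)^{1+\e})$, summed over
$\Gamma_\infty\bs\SL_2(\Z)$. The majorant is bounded, because it is
$\SL_2(\Z)$-invariant and for $y\ge\frac12$ it is at most
\[1+\sum_{c\ge1}\sum_{d\in\Z}\Bigl(\frac y{|cz+d|^2}\Bigr)^{1+\e}\ll1+y^{-\e}.\]
Hence for any integrable automorphic $U$ we may unfold:
\begin{equation}\label{unf}
(U,P_m[f])=\int_0^\infty\Bigl(\frac1{\sqrt y}\int_0^1U(z)e(-mx)\,dx\Bigr)
\ol{f(2\pi my)}\,\frac{dy}y.
\end{equation}
In particular $(P_m[f],1)=0$ if $\w$ is principal, and for $u\in\X$,
\begin{equation}\label{uP}
(P_m[f],u)=\ol{a_m(u)}\,\widehat f(it_u),\qquad\text{where}\quad
\widehat f(s)=\int_0^\infty f(y)K_s(y)\frac{dy}y.
\end{equation}

For each $Y\ge2\pi\sqrt{nm_1m_2}$, choose a continuous function $g\ge0$ supported
in $[Y,Y+1]$ with $\gh(\frac12)=1$. Then $\gh(s)$ is a weighted average of
$K_s/K_{1/2}$ over $[Y,Y+1]$, so \eqref{key} follows from \eqref{Kb}. Define
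\[f_s(y)=I_s(y)\int_y^\infty K_s(v)g(v)\frac{dv}v
+K_s(y)\int_0^yI_s(v)g(v)\frac{dv}v.\]
By the Wronskian relation in \eqref{wr},
\begin{equation}\label{fs}
(\mathcal L+s^2)f_s=g,\qquad\text{and}\qquad f_s(y)=\gh(s)I_s(y)\ \text{ for }y\le Y.
\end{equation}
For $y\ge Y+1$, $f_s$ is a multiple of $K_s$. Thus when $\sigma>\frac12$ we can
form
\[P=P_{m_2}[f_s],\qquad Q=P_{m_1}[g].\]
We now compute $(T_nP,Q)$ in two ways.

\subsection{Spectral side}

\begin{proposition}\label{specside}
The function $\gh(it_u)^2$ is $|\mu|$-integrable, and for $\sigma>\frac12$,
\[(T_nP,Q)=\int_\X\frac{\gh(it_u)^2}{s^2+t_u^2}\,d\mu(u).\]
\end{proposition}

\begin{proof}
The number $\gh(it_u)$ is real. By Theorem \ref{spec} and \eqref{uP},
\[\int_\X\gh(it_u)^2|a_m(u)|^2du=(P_m[g],P_m[g])<\infty\]
for every $m>0$, so the first claim follows from the Cauchy--Schwarz inequality.

Next, $\mathcal LK_{it_u}=t_u^2K_{it_u}$. Integrating the differential equation in
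\eqref{fs} by parts against $K_{it_u}(y)\frac{dy}y$ therefore gives
\[(s^2+t_u^2)\,\widehat{f_s}(it_u)=\gh(it_u).\]
The boundary terms vanish, being $O(y^{\sigma-1/2})$ at $0$ and exponentially
small at $\infty$. Now apply \eqref{pars} and \eqref{uP}.
\end{proof}

\subsection{Geometric side}

Let $T(m_1,m_2,n)$ be $1$ if $m_1m_2=k^2n$ for some common divisor $k$ of $m_1$
and $m_2$, and $0$ otherwise. Put
\begin{equation}\label{delta}
\delta=T(m_1,m_2,n)\,\ol{\w\bigl(\sqrt{m_1n/m_2}\bigr)},
\end{equation}
which is to be read as $0$ when $T(m_1,m_2,n)=0$. We also put
\[D(s)=\int_0^\infty f_s(y)g(y)\frac{dy}y
=2\iint_{y<v}I_s(y)K_s(v)\,g(y)g(v)\,\frac{dy}y\frac{dv}v.\]
This function is entire, and by \eqref{wr}, \eqref{Kb} and \eqref{Jb},
\begin{equation}\label{D}
D(s)-D(-s)=-\tfrac2\pi\sin(\pi s)\,\gh(s)^2,\qquad
D(s)\ll_g e^{\pi|t|/2}\quad(0\le\sigma\le\tfrac12).
\end{equation}

\begin{proposition}\label{geoside}
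For $\sigma>\frac12$, we have $(T_nP,Q)=\delta\,D(s)+2\,\gh(s)^2Z(s)$.
\end{proposition}

\begin{proof}
Write $z'=x'+iy'=2\pi m_1z$. By \eqref{unf} it is enough to show that for
$y'\ge Y$,
\begin{equation}\label{fc}
\frac1{\sqrt y}\int_0^1T_nP(z)\,e(-m_1x)\,dx
=\delta f_s(y')+2\,\gh(s)Z(s)K_s(y').
\end{equation}
Let $\Delta_n$ be the set of integer matrices of determinant $n$ with $N|c$. The
matrices occurring in $T_n$ represent $\Gamma\bs\Delta_n$. So with
$F(z)=\sqrt y f_s(2\pi m_2y)e(m_2x)$,
\[T_nP(z)=\frac1{\sqrt n}\sum_{\g\in\Gamma_\infty\bs\Delta_n}\ol{\w(a)}\,F(\g z).\]

{\em First cell.} The cosets with $c=0$ are given by $ad=n$, $d>0$, $b\bmod d$.
The sum over $b$ vanishes unless $d|m_2$, and then the integral over $x$ vanishes
unless $m_2a/d=m_1$. These two conditions say that $(m_1,m_2)=(ka,kd)$ for an
integer $k$. They can be met exactly when $T(m_1,m_2,n)=1$, and they force
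$a=\sqrt{m_1n/m_2}$. In that case the contribution to \eqref{fc} is
\[\frac1{\sqrt n}\,\ol{\w(a)}\,d\,\sqrt{a/d}\,f_s(y')=\delta f_s(y').\]

{\em Second cell.} The remaining cosets are given by $c\in N\Z^+$, $a\bmod c$, and
$d\in\Z$ with $ad\equiv n\bmod c$. For these,
\[\g z=\frac ac-\frac n{c^2(z+d/c)}.\]
Summing over $d$ in a residue class modulo $c$ extends the integral to $\R$, so
the contribution of $c$ to \eqref{fc} is
\begin{equation}\label{cterm}
\frac{S(c)}{\sqrt{ny}}\int_\R F\Bigl(\frac{-n}{c^2z}\Bigr)e(-m_1x)\,dx.
\end{equation}
Let $r=4\pi^2nm_1m_2/c^2$, so that $2\pi m_2\cdot(-n/c^2z)=-r/z'$. Since
$r\le Y^2$, this point has imaginary part at most $r/y'\le Y$. Hence by
\eqref{fs},
\[F\Bigl(\frac{-n}{c^2z}\Bigr)=\frac{\gh(s)}{\sqrt{2\pi m_2}}\,W(-r/z').\]
By Lemma \ref{orb}, \eqref{cterm} is equal to
\[\frac{S(c)\,\gh(s)}{\sqrt{2\pi m_2ny}}\cdot
\frac{2\sqrt{ry'}\,J_{2s}(2\sqrt r)K_s(y')}{2\pi m_1}
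=2\,\gh(s)\,\frac{S(c)}c\,J_{2s}(2\sqrt r)\,K_s(y').\]
Summing over $c$ proves \eqref{fc}.
\end{proof}

\subsection{Final formulas}

\begin{theorem}[Pre-KTF]\label{main1}
Every $u\in\X$ has $|\Im t_u|\le\frac14$, and for $\sigma>\frac14$,
\begin{equation}\label{pre2}
\int_\X\frac{\gh(it_u)^2}{s^2+t_u^2}\,d\mu(u)=\delta\,D(s)+2\,\gh(s)^2Z(s).
\end{equation}
\end{theorem}

\begin{proof}
Propositions \ref{specside} and \ref{geoside} give \eqref{pre2} for
$\sigma>\frac12$. The right-hand side is holomorphic for $\sigma>\frac14$. For
real $t_u$ we have $|s^2+t_u^2|\ge\sigma^2$. So the left-hand side is holomorphic
for $\sigma>0$, apart from possible poles at the finitely many points $s=|t_j|$
with $t_j\notin\R$. It remains to show that none of these points exceeds
$\frac14$.

Suppose that $s_0=|t_j|>\frac14$ is one of them, and take $n=1$, $m_1=m_2=m$. The
residue at $s_0$ must vanish. Since $\mu\ge0$ and $\gh(s_0)>0$, the coefficient
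$a_m$ vanishes on the whole Laplace eigenspace of $u_j$, for every $m>0$. This
eigenspace is stable under $u(z)\mapsto u(-\ol z)$, which exchanges $a_m$ and
$a_{-m}$. Hence $u_j=0$, a contradiction.
\end{proof}

\begin{theorem}[KTF]\label{main}
Let $N,n,m_1,m_2$ be positive integers with $(n,N)=1$, and let $\w$ be an even
Dirichlet character modulo $N$. If $h$ satisfies \eqref{ht} with $A>\frac14$ and
$B>2$, then
\begin{align*}
&\sum_{u_j\in\mathcal F}
\frac{\lambda_n(u_j)\,a_{m_1}(u_j)\ol{a_{m_2}(u_j)}}{\|u_j\|^2}
\frac{h(t_j)}{\cosh(\pi t_j)}\\
&+\frac1\pi\sum_{(M,\chi_1,\chi_2)}\int_\R
\frac{\lambda_n(\chi_1,\chi_2,it)\,\sigma_{it}(\chi_1,\chi_2,m_1)
\ol{\sigma_{it}(\chi_1,\chi_2,m_2)}\,(\frac{m_1}{m_2})^{it}h(t)}
{\|\phi\|^2\,|L(1+2it,\ol{\chi_1}\chi_2)|^2}\,dt\\
&=T(m_1,m_2,n)\,\ol{\w\Bigl(\sqrt{\tfrac{m_1n}{m_2}}\Bigr)}\,
\frac{\psi(N)}{\pi^2}\int_\R h(t)\tanh(\pi t)\,t\,dt\\
&\quad+\frac{2i\psi(N)}\pi\sum_{c\in N\Z^+}\frac{S_\w(m_2,m_1;n;c)}c
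\int_\R J_{2it}\Bigl(\frac{4\pi\sqrt{nm_1m_2}}c\Bigr)
\frac{h(t)\,t}{\cosh(\pi t)}\,dt,
\end{align*}
each sum and each integral being absolutely convergent. Here:
\begin{itemize}
\item $\mathcal F$ is any orthogonal eigenbasis as in \S\ref{notation}.
\item $M|N$, and $\chi_1\bmod N/M$ and $\chi_2\bmod M$ satisfy $\chi_1\chi_2=\w$.
\item $\|\phi\|^2$, $\sigma_{it}$ and $\lambda_n(\chi_1,\chi_2,it)$ are given by
\eqref{norm}, \eqref{sig} and \eqref{lam}.
\item $S_\w$ is the sum \eqref{kl}, and $T$ is defined above \eqref{delta}.
\end{itemize}
\end{theorem}

\noindent{\em Remarks:} (1) To recover the notation of Theorem 7.14 of \cite{KL},
write $\w=\w'$ and $M=\prod_{p|N}p^{i_p}$. The condition imposed there on $(i_p)$
says that the two conductors divide $N/M$ and $M$. The moduli $N_1,N_2$ used there
have the same prime factors as $N/M$ and $M$, so $\chi_1',\chi_2'$ coincide with
our $\chi_1,\chi_2$ as functions on $\Z$. The factor of \eqref{norm} at
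$p^{N_p}\|N$ is $\frac p{p+1}$, $\frac{p-1}{p^{i_p}(p+1)}$ or
$\frac1{p^{N_p-1}(p+1)}$, according as $i_p=0$, $0<i_p<N_p$ or $i_p=N_p$. This
agrees with their $\|\phi_{(i_p)}\|^2$. Their Paley--Wiener functions satisfy
\eqref{ht} with $B=12$ and any $A$.
\vskip .2cm

\noindent(2) By \eqref{lim} below and Lemma \ref{klsum}, the Kloosterman term is
$O(N^{1-2\sigma+\e})$ for fixed $h,n,m_1,m_2$ and any
$\frac14<\sigma<\min(A,\frac12)$. For $A\ge\frac12$ this is the bound $O(N^\e)$ of
Proposition 7.12 of \cite{KL}.

\begin{proof}
Fix $\sigma$ with $\frac14<\sigma<\min(A,\frac12)$, and let $(\sigma)$ denote the
line $\Re s=\sigma$, oriented upward. The function
\[H(s)=\frac{h(-is)}{\cos(\pi s)}\]
is even and holomorphic for $|\Re s|\le\sigma$, where it is
$O((1+|t|)^{-B}e^{-\pi|t|})$. Note that $H(it)=h(t)/\cosh(\pi t)$.

{\em Step 1: Cauchy's formula.} Multiply \eqref{pre2} by $\frac1{\pi i}H(s)\,s$
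and integrate over $(\sigma)$. Fubini's theorem applies on the left, since
$|s^2+t_u^2|\ge(\sigma-\frac14)^2$ and $\gh(it_u)^2$ is $|\mu|$-integrable. Using
partial fractions and the evenness of $H$,
\[\frac1{\pi i}\int_{(\sigma)}\frac{H(s)\,s}{s^2+t_u^2}\,ds
=\frac1{2\pi i}\Bigl(\int_{(\sigma)}-\int_{(-\sigma)}\Bigr)
\frac{H(s)}{s-it_u}\,ds=H(it_u).\]
In the term containing $D(s)$, move the contour to the imaginary axis. There only
the odd part of $D$ contributes. By \eqref{D} we obtain
\begin{multline}\label{KY}
\int_\X\gh(it_u)^2H(it_u)\,d\mu(u)
=\frac\delta{\pi^2}\int_\R\gh(it)^2h(t)\tanh(\pi t)\,t\,dt\\
+\frac2{\pi i}\int_{(\sigma)}\gh(s)^2H(s)Z(s)\,s\,ds.
\end{multline}

{\em Step 2: the limit $Y\to\infty$.} Only $\gh$ depends on $Y$. By \eqref{key},
both integrands on the right of \eqref{KY} are $O((1+|t|)^{1-B})$ uniformly in
$Y$. So by dominated convergence, the right-hand side tends to the same expression
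with $\gh$ replaced by $1$.

Apply this first with $n=1$, $m_1=m_2=m$ and the test function
$h_0(t)=(1+t^2)^{-B/2}$. The integrand and the measure on the left of \eqref{KY}
are then nonnegative, and Fatou's lemma gives
\[\int_\X|a_m(u)|^2\frac{h_0(t_u)}{\cosh(\pi t_u)}\,du<\infty
\qquad\text{for every }m>0.\]
In the general case, $h(t_u)\ll h_0(t_u)$ and $\lambda_n(u)\ll1$. Thus $H(it_u)$
is $|\mu|$-integrable by the Cauchy--Schwarz inequality. Dominated convergence now
applies to the left of \eqref{KY} as well, and
\begin{equation}\label{lim}
\int_\X\frac{h(t_u)\,d\mu(u)}{\cosh(\pi t_u)}
=\frac\delta{\pi^2}\int_\R h(t)\tanh(\pi t)\,t\,dt
+\frac2{\pi i}\int_{(\sigma)}H(s)Z(s)\,s\,ds.
\end{equation}

{\em Step 3: identifying the terms.} By \eqref{am} and
$|\Gamma(\frac12+it)|^2=\pi/\cosh(\pi t)$, for $u=E_\phi(it,\cdot)$ we have
\[\frac{a_{m_1}(u)\ol{a_{m_2}(u)}}{4\pi\cosh(\pi t)}
=\frac{\sigma_{it}(\chi_1,\chi_2,m_1)\ol{\sigma_{it}(\chi_1,\chi_2,m_2)}\,
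(\frac{m_1}{m_2})^{it}}{\pi\,|L(1+2it,\ol{\chi_1}\chi_2)|^2}.\]
So $\psi(N)$ times the left-hand side of \eqref{lim} is the spectral side of the
theorem. In the last term of \eqref{lim}, the sum over $c$ and the integral
converge absolutely together, by Lemma \ref{klsum} and \eqref{Jb}. We interchange
them, and for each $c$ we use \eqref{Jb} to move the contour to the imaginary
axis:
\[\frac2{\pi i}\int_{(\sigma)}H(s)J_{2s}(x)\,s\,ds
=\frac{2i}\pi\int_\R J_{2it}(x)\frac{h(t)\,t}{\cosh(\pi t)}\,dt,
\qquad x=\frac{4\pi\sqrt{nm_1m_2}}c.\]
Multiplying \eqref{lim} by $\psi(N)$ now gives the theorem.
\end{proof}

\begin{thebibliography}{Mo2}

\bibitem[Bl]{Bl} V. Blomer, {\em The relative trace formula in analytic number
theory}, arXiv:1912.08137.

\bibitem[Br]{Br} R. W. Bruggeman, {\em Fourier coefficients of cusp forms},
Invent. Math. 45 (1978), 1--18.

\bibitem[Bu]{Bu} J. Buttcane, {\em The spectral Kuznetsov formula on $SL(3)$},
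arXiv:1411.7802.

\bibitem[CR]{CR} F. Chamizo and D. Raboso, {\em On the Kuznetsov formula},
J. Funct. Anal. 268 (2015), 869--886.

\bibitem[DS]{DS} M. Di Scipio, {\em The weight two and opposite sign cases for the
Fourier relative trace formulas}, arXiv:2603.13062.

\bibitem[DFI]{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, {\em The
subconvexity problem for Artin $L$-functions}, Invent. Math. 149 (2002), 489--577.

\bibitem[Fa]{Fa} J. D. Fay, {\em Fourier coefficients of the resolvent for a
Fuchsian group}, J. Reine Angew. Math. 293/294 (1977), 143--203.

\bibitem[Hu]{Hu} M. N. Huxley, {\em Scattering matrices for congruence subgroups},
in Modular forms (Durham, 1983), Horwood, 1984, 141--156.

\bibitem[Iw]{Iw} H. Iwaniec, {\em Spectral methods of automorphic forms}, 2nd ed.,
Graduate Studies in Mathematics 53, Amer. Math. Soc., 2002.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, {\em Analytic number theory},
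Colloquium Publications 53, Amer. Math. Soc., 2004.

\bibitem[Joy]{Joy} D. Joyner, {\em On the Kuznetsov--Bruggeman formula for a
Hilbert modular surface having one cusp}, Math. Z. 203 (1990), 59--104.

\bibitem[KL]{KL} A. Knightly and C. Li, {\em Kuznetsov's trace formula and the
Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. 224 (2013), no. 1055.
Numbering follows arXiv:1202.0189.

\bibitem[Ku]{Ku} N. V. Kuznetsov, {\em Petersson's conjecture for cusp forms of
weight zero and Linnik's conjecture. Sums of Kloosterman sums}, Math. USSR-Sb. 39
(1981), 299--342.

\bibitem[Ma]{Ma} P. Maga, {\em A semi-adelic Kuznetsov formula over number
fields}, arXiv:1209.5220.

\bibitem[MW]{MW} R. Miatello and N. R. Wallach, {\em Kuznetsov formulas for real
rank one groups}, J. Funct. Anal. 93 (1990), 171--206.

\bibitem[Mo1]{Mo1} Y. Motohashi, {\em On the Kloosterman-sum zeta-function},
Proc. Japan Acad. Ser. A 71 (1995), 69--71.

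\bibitem[Mo2]{Mo2} Y. Motohashi, {\em Spectral theory of the Riemann
zeta-function}, Cambridge Tracts in Mathematics 127, Cambridge Univ. Press, 1997.

\bibitem[Ni]{Ni} D. Niebur, {\em A class of nonanalytic automorphic functions},
Nagoya Math. J. 52 (1973), 133--145.

\bibitem[Se]{Se} A. Selberg, {\em On the estimation of Fourier coefficients of
modular forms}, Proc. Sympos. Pure Math. 8, Amer. Math. Soc., 1965, 1--15.

\bibitem[Wa]{Wa} G. N. Watson, {\em A treatise on the theory of Bessel functions},
2nd ed., Cambridge Univ. Press, 1944.

\bibitem[We]{We} A. Weil, {\em On some exponential sums}, Proc. Nat. Acad. Sci.
U.S.A. 34 (1948), 204--207.

\bibitem[Y]{Y} E. Yoshida, {\em Remark on the Kuznetsov trace formula}, in
Analytic number theory (Kyoto, 1996), London Math. Soc. Lecture Note Ser. 247,
Cambridge Univ. Press, 1997, 377--382.

\bibitem[Yo]{Yo} M. P. Young, {\em Explicit calculations with Eisenstein series},
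J. Number Theory 199 (2019), 1--48.

\end{thebibliography}
\end{document}
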